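\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CM}{\overline{\mathcal{M}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\del}{\partial}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IH}{\mathbf{H}}
\newcommand{\IK}{\mathbf{K}}
\newcommand{\ID}{\mathbf{D}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[String, dilaton and divisor equations in SFT]
{A direct proof of the string, dilaton and divisor equations\\
in Symplectic Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fabert and Rossi showed that the descendant Hamiltonian of Symplectic Field
Theory satisfies string, dilaton and divisor equations on SFT homology. We give
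a proof in which the Hamiltonian is never changed. The sections defining the
descendants are deformed only over curves that carry one distinguished marked
point. Stokes' formula then writes the error term of each equation as the
commutator of the Hamiltonian with a count of zeros of this deformation. Neither
symplectic cobordisms nor the invariance theorem of SFT are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symplectic field theory (SFT) of Eliashberg, Givental and Hofer \cite{EGH}
records the holomorphic curves in the symplectization of a contact manifold in
an element $\IH$ of a Weyl algebra, with $[\IH,\IH]=0$. Motivated by the link
with integrable systems described in \cite{E}, Fabert \cite{F} added
gravitational descendants to the theory. Because the moduli spaces have
boundary, descendants are defined by zero sets of coherent collections of
sections, and $\IH$ depends on these sections.

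Fabert and Rossi \cite{FR} proved that the string, dilaton and divisor equations
of Gromov--Witten theory hold on SFT homology for every such choice. They first
build special non-generic sections, by induction over the number of marked
points, and compare them with nearby generic ones. For these they derive the
equations at the chain level. They then reach all other choices through the
potential of a symplectic cobordism and the invariance theorem of SFT, checking
that each equation is covariant under the resulting isomorphism.

Here we prove the equations directly for the given sections. A first derivative
of $\IH$ counts curves with one distinguished marked point, and when such a
curve breaks, exactly one level carries this point. We can therefore deform the
sections over curves with a distinguished point and keep them fixed over all
other curves. The derivative then changes by a commutator $[\IH,\IK]$ with the
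\emph{same} $\IH$ (Lemma \ref{stokes}). One deformation leads to the sections
pulled back by forgetting the distinguished point (Lemma \ref{comparison}), and
the equations follow by integrating over the fibres of the forgetful map. This
replaces the special sections, their approximation, the cobordism, the
invariance theorem and the covariance checks.

The fibre computations are the classical ones of Witten \cite{W} and Hori
\cite{H}. Their adaptation to punctured curves is due to \cite{FR}, including
the pulled back sections, the constant section over orbit cylinders and the
term $\Delta$ below. Pandharipande, Solomon and Tessler \cite{PST} also work
with pulled back multisections and homotopies between them, in their treatment
of the string and dilaton equations for discs. Lemma \ref{stokes} is an instance
of the usual chain homotopy argument of Floer theory. Our contribution is to
combine these ideas at a single marked point.

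As in \cite{F} and \cite{FR}, the analytic foundations of SFT are assumed. We
list what we use in Section 2. We also recover the chain level equations of
\cite{FR} for special collections of sections. Such collections appear only as
the hypothesis of those statements, and we neither use nor reprove their
existence.

\section{SFT and gravitational descendants}

Let $V$ be a closed manifold with a nondegenerate contact form, and fix a
cylindrical almost complex structure on $\IR\times V$. We write $M$ for any of
the compactified moduli spaces $\CM_{g,r,A}(\Gamma^+,\Gamma^-)/\IR$ of connected
stable curves of genus $g$ with $r$ marked points and
$n=|\Gamma^+|+|\Gamma^-|$ punctures. Constant curves are included. The class of
a curve $u$ is $A=[F_{\Gamma^+}]+[u]-[F_{\Gamma^-}]$, where the spanning
surfaces $F_\gamma$ of the orbits are oriented so that this is a cycle.

Fix closed homogeneous forms $\theta_\alpha$ on $V$, among them $\theta_0=1$.
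The Weyl algebra $(\WW,\star)$ has variables $p_\gamma,q_\gamma$ for the good
orbits, $z_i$ for a basis $A_i$ of $H_2(V)$, $\hbar$, and $t^{\alpha,k}$ for
$k\geq0$. It is graded and completed as in \cite{EGH,F}. The variables
supercommute, except that $[p_\gamma,q_\gamma]=\kappa_\gamma\hbar$, where
$\kappa_\gamma$ is the multiplicity of $\gamma$. Since $t^{\alpha,k}$ has the
parity of $\deg\theta_\alpha$, the closed forms
\[ t_k=\sum_\alpha t^{\alpha,k}\theta_\alpha \]
are even. Let $\bm(M)$ be the monomial
$\hbar^{g-1}q^{\Gamma^-}p^{\Gamma^+}z^A$, multiplied by the combinatorial factor
which \cite{EGH} attaches to the punctures.

A \emph{pointed space} $M^+$ is a moduli space whose marked points are labelled
$0,1,\dots,r$. The point $0$ can be forgotten except on three \emph{exceptional}
spaces:
\begin{itemize}
\item the circle $C_\gamma$ of orbit cylinders over $\gamma$ with one marked
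point;
\item the space of constant spheres with three marked points, which is $V$;
\item the space of constant tori with one marked point, which has dimension one
by the index formula.
\end{itemize}

We assume the following of the abstractly perturbed moduli spaces. All three
properties are also used in \cite{FR}, and none of them concerns descendants.

\medskip\noindent
\textbf{(A1) Boundary.} Each $M$ is a compact oriented weighted branched
manifold with corners, stratified by levels and nodes. Up to asymptotic markers,
its boundary faces are products of two moduli spaces of smaller dimension. On a
face, the evaluation map $\ev_i$ and the cotangent line bundle $\LL_i$ are
pulled back from the factor containing the point $i$.

\medskip\noindent
\textbf{(A2) Gluing rule} \cite{EGH}. Put $f\circ g=f\star g-fg$, where $fg$ is
the supercommutative product, so that
$[f,g]=f\circ g-(-1)^{|f||g|}g\circ f$. Suppose an integral over each face is a
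product of integrals over its two factors, with generating series $f$ and $g$.
Then the sum over all faces is $f\circ g$, up to a universal sign. Further signs
follow the Koszul rule, in which $\bm(M)\int_M$ is odd.

\medskip\noindent
\textbf{(A3) Universal curve.} If $M^+$ is not exceptional, forgetting $0$ gives
a smooth map $\pi:M^+\to M$ which is a submersion from each stratum to a
stratum. Its fibre over a one-level curve $u$ is the domain of $u$, with each
puncture replaced by a circle, and there $\ev_0$ is the $V$-component of $u$. We
have $\ev_i=\ev_i\circ\pi$ for $i\geq1$. Consider a face $N^+\times N'$, where
$N^+$ denotes the factor containing $0$, whether upper or lower. On it $\pi$ is
$\pi\times\mathrm{id}$, unless $N^+=C_\gamma$. In that case $\pi$ is the
projection to $N'=M$, and these faces form the boundary circles of the fibres.

\medskip
As in \cite{F}, a section means a multisection which is invariant under
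relabelling and independent of asymptotic markers, and we argue branch by
branch. A section is \emph{generic} if it is transverse to zero on every
stratum. Sections given compatibly on the faces extend to the whole space, and
can be made generic without changing them on a closed set along which they
already are.

Descendants are defined by sections $s_{i,k}$ of $\LL_i^{\otimes\nu_k}$,
$k\geq1$, over all moduli spaces. One takes $\nu_k=k$ in \cite{F} and $\nu_k=1$
in \cite[\S3]{FR}, and we allow both. The collection is \emph{coherent} if on
each face $s_{i,k}$ is pulled back from the factor containing $i$. (If $s_{i,k}$
is given only on the zero set of the earlier sections, extend it coherently.)
For $\bj\in\IN^r$ put $s^{\bj}=(s_{i,k})_{1\leq i\leq r,\;k\leq j_i}$. The
collection is generic if every $s^{\bj}$ is. Let $Z^{\bj}\subset M$ be the zero
set of $s^{\bj}$, with the weight $\prod_i\prod_{k\leq j_i}\nu_k^{-1}$ that
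makes it represent $\prod_i\psi_i^{j_i}$ when $M$ is closed. The Hamiltonian is
the odd element
\[ \IH=\sum_{M,\bj}\frac{\bm(M)}{r!}\int_{Z^{\bj}}\Omega_{\bj}
   \;\in\;\hbar^{-1}\WW,\qquad
   \Omega_{\bj}=\ev_1^*t_{j_1}\wedge\dots\wedge\ev_r^*t_{j_r}. \]

Stokes' formula and (A2) give $\IH\circ\IH=0$, that is, $[\IH,\IH]=0$. SFT
homology is $H_*(\hbar^{-1}\WW,[\IH,\cdot])$. If $X$ is an even derivation of
$\star$, applying it to $[\IH,\IH]=0$ shows that $X\IH$ is a cycle. This applies
to even vector fields in the variables $t$ and $z$. It also applies to
\[ \ID=2\hbar\frac{\del}{\del\hbar}
   +\sum_\gamma\Bigl(p_\gamma\frac{\del}{\del p_\gamma}
   +q_\gamma\frac{\del}{\del q_\gamma}\Bigr)
   +\sum_{\alpha,k}t^{\alpha,k}\frac{\del}{\del t^{\alpha,k}}, \]
because the relation $[p_\gamma,q_\gamma]=\kappa_\gamma\hbar$ is homogeneous for
these weights. Series in $t$ and $\hbar$ alone are central, hence cycles. Thus
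all terms in the equations below define homology classes.

\section{The divisor, dilaton and string equations}

\subsection{Deforming the sections at one marked point}

Let $Y=(Y^{\bj})$ be a family of chains in the pointed spaces $M^+$, indexed by
$\bj\in\IN^r$. For an even form $\vartheta$ on $V$, possibly with coefficients
in the variables $t$, put
\[ \langle Y,\vartheta\rangle=\sum_{M^+,\bj}\frac{\bm(M^+)}{r!}
   \int_{Y^{\bj}}\ev_0^*\vartheta\wedge\Omega_{\bj}. \]
We use the same notation for chains in $[0,1]\times M^+$ and forms on
$[0,1]\times V$, and call the extra coordinate $\tau$. These series lie in
$\hbar^{-1}\WW$ for the same reason as $\IH$, since they run over the same
compact moduli spaces. Let $Z_a$ be the family $(Z^{(a,\bj)})$, with descendant
index $a$ at the point $0$. By symmetry in the marked points, every even vector
field $X$ in the variables $t$ satisfies
\begin{equation}\label{derivative}
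  X\IH=\sum_{a\geq0}\langle Z_a,Xt_a\rangle .
\end{equation}

A \emph{homotopy} from $Y$ to $Y'$ is a family $W$ of chains in
$[0,1]\times M^+$, invariant under relabelling of $1,\dots,r$ and of the
punctures, whose boundary has two parts. One is $\{1\}\times Y'-\{0\}\times Y$.
The other lies over the faces $N^+\times N'$, where it is the product of $W$
over $N^+$ with the given chain $Z$ in $N'$. All families $Y$ below have even
codimension.

\begin{lemma}\label{stokes}
Let $W$ be a homotopy from $Y$ to $Y'$, and let $\vartheta$ be an even closed
form on $[0,1]\times V$. Then
\[ \langle Y',\vartheta|_{\tau=1}\rangle-\langle Y,\vartheta|_{\tau=0}\rangle
   =[\IH,\IK],\qquad \IK=\pm\langle W,\vartheta\rangle , \]
where the sign depends only on orientation conventions.
\end{lemma}

\begin{proof}
Apply Stokes' formula to the closed form $\ev_0^*\vartheta\wedge\Omega_{\bj}$ on
$W^{\bj}$ and sum over $M^+$ and $\bj$. The two ends give the left hand side.
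Over a face, the factor $N^+$ contributes to the even series
$\langle W,\vartheta\rangle$ and the factor $N'$ contributes to $\IH$. The
$\binom{r}{r'}$ distributions of the points $1,\dots,r$ turn $1/r!$ into
$1/(r'!\,(r-r')!)$. By (A2) the faces therefore give
$\langle W,\vartheta\rangle\circ\IH$ and $\IH\circ\langle W,\vartheta\rangle$,
according to the level of the point $0$. These have opposite signs, since in the
second case $\int_{[0,1]}$ is moved past the odd factor $\IH$.
\end{proof}

Next we describe the bundles on a non-exceptional $M^+$. For $1\leq i\leq r$ let
$\sigma_i:M\to M^+$ place the points $0$ and $i$ on a constant sphere. The
images $D_i$ are pairwise disjoint. Choose a fibrewise holomorphic coordinate
$x$ centred at the point $i$, and let $w$ be its value at the point $0$, so that
$D_i=\{w=0\}$. The function $y=x/w$ extends to the coordinate on the constant
sphere which equals $0$ at the point $i$, $1$ at the point $0$, and $\infty$ at
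the node. Hence $dy$ is a frame of both $\LL_i$ and $\LL_0$ near $D_i$, and
along $D_i$ it does not depend on the choice of $x$. From $dx=w\,dy$ we read off
two facts.
\begin{itemize}
\item[(a)] The identification $\pi^*\LL_i=\LL_i$ outside $D_i$ extends to a
bundle map $\phi_i:\pi^*\LL_i\to\LL_i$. In the frames $dx$ and $dy$ it is
multiplication by $w$.
\item[(b)] On a fibre of $\pi$, the bundle $\LL_0$ is the bundle of
differentials with simple poles allowed at the points $1,\dots,r$.
\end{itemize}
Over $C_\gamma$ the bundle $\LL_0$ has the frame $d\zeta$, where $\zeta$ is the
complex coordinate of the cylinder $\IR\times S^1$.

Let $1_i\in\IN^r$ be the $i$-th unit vector. Let $v$ denote sections of $\LL_0$
which equal $d\zeta$ on the boundary circles of the fibres and are transverse to
zero on $\pi^{-1}Z^{\bj}$. Define
\begin{equation}\label{models}
  Y_0^{\bj}=\pi^{-1}Z^{\bj}+\sum_{i:\,j_i>0}\sigma_i(Z^{\bj-1_i}),\qquad
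  Y_1^{\bj}=\pi^{-1}Z^{\bj}\cap v^{-1}(0).
\end{equation}
On the exceptional spaces put $Y_a=Z_a$.

\begin{lemma}\label{comparison}
For every generic coherent collection of sections there is a homotopy from $Y_0$
to $Z_0$ and, for suitable $v$, a homotopy from $Y_1$ to $Z_1$.
\end{lemma}

\begin{proof}
The two exceptional spaces of constant curves are closed and are not factors of
any face, so there we take the constant homotopy. Call a family of sections over
the other pointed spaces, or over their products with $[0,1]$, \emph{adapted} if
on each face $N^+\times N'$ its components at the points of $N^+$ are those of
the family over $N^+$, and its remaining components are the given sections over
$N'$. An adapted family can be built by induction on $\dim M^+$, because this
rule prescribes values on the faces that agree at the corners.

By coherence, the given family $s^{(a,\bj)}$ is adapted. By coherence and (A3),
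so is
\[ \bar s^{\bj}=\bigl(\phi_i^{\otimes\nu_k}\,\pi^*s_{i,k}\bigr)_{1\leq i\leq r,\;k\leq j_i}, \]
which over $C_\gamma$ has no components. Outside the $D_i$ with $j_i>0$, the
section $\bar s^{\bj}$ is generic with zero set $\pi^{-1}Z^{\bj}$, because $\pi$
is a submersion on strata. Zero sets below carry the weight of $Z^{(a,\bj)}$.

\smallskip
\emph{The case $a=1$.} Choose $v$ inductively, for each $\bj$, so that
$(v,\bar s^{\bj})$ is adapted, $v=d\zeta$ over $C_\gamma$, and $v=dy$ along every
$D_i$. These conditions are compatible: $D_i$ meets a face only if $i$ belongs to
$N^+$, and then it meets it in $D_i\times N'$. As $v$ has no zeros near the
$D_i$, a perturbation of $v$ away from them and from the boundary makes
$(v,\bar s^{\bj})$ generic. Its zero set is $Y_1^{\bj}$. Now choose inductively a
generic adapted family over $[0,1]\times M^+$ which equals $(v,\bar s^{\bj})$ at
$\tau=0$ and $s^{(1,\bj)}$ at $\tau=1$. Its zero sets form the required
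homotopy.

\smallskip
\emph{The case $a=0$.} Choose inductively an adapted family $S$ which equals
$\bar s^{\bj}$ at $\tau=0$ and $s^{(0,\bj)}$ at $\tau=1$, subject to the
following condition for each $i$ with $j_i>0$. Put $\nu=\nu_{j_i}$.
\begin{itemize}
\item[$(*)$] Near $\{0\}\times D_i$ we have $S=\bar s^{\bj}+\tau e$, where $e$ is
a section of the summand $\LL_i^{\otimes\nu}$ with index $(i,j_i)$ and
$e=dy^{\otimes\nu}$ along $\{0\}\times D_i$.
\end{itemize}
On the faces, $(*)$ holds by induction. To achieve it on $[0,1]\times M^+$,
extend $e$ from the faces and from $\{0\}\times D_i$ to a neighbourhood of
$\{0\}\times D_i$, and patch $\bar s^{\bj}+\tau e$ with any extension of the
boundary values of $S$.

We determine the zeros of $S$ with $\tau>0$ near a point of $\{0\}\times D_i$.
Write $s=s_{i,j_i}$ and $e$ as functions, using the frames in (a). The component
$(i,j_i)$ gives the equation $w^\nu s(b)+\tau e=0$, where $b\in M$ is the image
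under $\pi$. This forces $w\neq0$, so the other components say that
$b\in Z^{\bj-1_i}$. Since $e$ is close to $1$, we may replace the coordinate $w$
by $w\,e^{-1/\nu}$. The equations become
\begin{equation}\label{local}
  b\in Z^{\bj-1_i},\qquad w^\nu s(b)=-\tau .
\end{equation}
They are transverse for $\tau>0$, because the derivative in $w$ is then nonzero.
We can therefore make $S$ generic outside the sets $\{0\}\times D_i$, keeping
$(*)$ and the boundary values. Let $W$ be the closure of $\{S=0,\ \tau>0\}$.

It remains to find the boundary of $W$ near $\{0\}\times D_i$. Put
$w=\rho\,\omega$ with $|\omega|=1$. Then \eqref{local} exhibits $W$ locally as
the smooth image of
\[ \{(\rho,\omega,b)\;:\;\rho\geq0,\ b\in Z^{\bj-1_i},\
   \omega^\nu s(b)\in\IR_{\leq0}\},\qquad \tau=-\rho^\nu\omega^\nu s(b), \]
by a map which is a diffeomorphism where $\tau>0$. This set is a manifold with
corners, since $s$ is generic on $Z^{\bj-1_i}$, so Stokes' formula applies to
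$W$. It has two faces at $\tau=0$. The face $s(b)=0$ parametrizes
$\pi^{-1}Z^{\bj}$. The face $\rho=0$ covers $\sigma_i(Z^{\bj-1_i})$ with degree
$\nu$, the degree being positive because \eqref{local} is holomorphic in $w$.
The weight of $Z^{\bj}$ is $1/\nu$ times that of $Z^{\bj-1_i}$, so the end of
$W$ at $\tau=0$ is exactly $Y_0^{\bj}$.
\end{proof}

\noindent\textbf{Special collections.} Call a coherent collection, not
necessarily generic, \emph{special} if $Z_0=Y_0$ and $Z_1=Y_1$ for some $v$.
Equality is needed only for integrals of forms pulled back by the evaluation
maps. These are the properties required of the sections in \cite[\S3.1]{FR}. The
first is the comparison formula imposed there. The second combines it with the
constant section over $C_\gamma$ and the triviality of $\LL_0$ along the $D_i$.
For a special collection no homotopy is needed. The fibre computations below
allow nodal fibres, so they apply to special collections too.

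\medskip\noindent
\textbf{Remark.} Assumption (A3) asks that the abstract perturbation on $M^+$ be
pulled back from $M$ (see \cite{S} for this operation in the closed case). To
treat any other coherent perturbation, deform it together with the sections.
Take the pull-back for small $\tau$ and the given perturbation near $\tau=1$,
and keep it fixed on the factors $N'$. This replaces $[0,1]\times M^+$ by a
parametrized moduli space with the same kind of faces, and the proofs are
unchanged. One then assumes transversality for these one-parameter families, as
\cite{FR} does for cobordisms.

\subsection{Divisor equation}

Let $\theta_2$ be a two-form among the $\theta_\alpha$, with
$[\theta_2\wedge\theta_\alpha]=\sum_\beta c^\beta_{2\alpha}[\theta_\beta]$ in
$H^*(V)$. As in \cite{FR}, suppose that $\int_{A_i}\theta_2=\delta_{0,i}$. In
general one replaces $z_0\,\del/\del z_0$ below by
$\sum_i(\int_{A_i}\theta_2)\,z_i\,\del/\del z_i$. Put
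\[ d_\gamma=\int_{F_\gamma}\theta_2,\qquad
   \Delta=-\hbar^{-1}\sum_\gamma\frac{d_\gamma}{\kappa_\gamma}\,q_\gamma p_\gamma . \]
Evaluating on the generators shows that
$[\,\cdot\,,\Delta]=\sum_\gamma d_\gamma
(q_\gamma\,\del/\del q_\gamma-p_\gamma\,\del/\del p_\gamma)$.
We display the normalizing factors of $\Delta$ and of the constant terms, which
\cite{FR} omits.

\begin{theorem}\label{divisor}
For every choice of forms and every generic coherent collection of sections
there is $\IK\in\hbar^{-1}\WW$ with
\[ \Bigl(\frac{\del}{\del t^{2,0}}-z_0\frac{\del}{\del z_0}\Bigr)\IH
  =\frac1{2\hbar}\int_V\theta_2\wedge t_0\wedge t_0
  +\sum_{\alpha,\beta,k}t^{\alpha,k+1}c^\beta_{2\alpha}
   \frac{\del\IH}{\del t^{\beta,k}}+[\IH,\Delta+\IK]. \]
Hence the equation without its last term holds on SFT homology. For a special
collection it holds with $\IK=0$, when the sum is read, as in \cite{FR}, as the
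insertion of the forms $\theta_2\wedge\theta_\alpha$.
\end{theorem}

\begin{proof}
Let $\theta$ be $\theta_2$ or, for later use, $1$. We compute
$\langle Y_0,\theta\rangle$ from \eqref{models}. Since $\Omega_{\bj}$ is pulled
back by $\pi$, Fubini's theorem gives
\[ \int_{\pi^{-1}Z^{\bj}}\ev_0^*\theta\wedge\Omega_{\bj}
   =\ell(\theta)\int_{Z^{\bj}}\Omega_{\bj}, \]
where $\ell(\theta)$ is the integral of $\ev_0^*\theta$ over a fibre. Thus
$\ell(1)=0$ and
\[ \ell(\theta_2)=\int_A\theta_2-\sum_{\gamma\in\Gamma^+}d_\gamma
   +\sum_{\gamma\in\Gamma^-}d_\gamma . \]
Write $P_\theta$ for the sum of these contributions. Then $P_1=0$ and
$P_{\theta_2}=z_0\,\del\IH/\del z_0+[\IH,\Delta]$.

On $D_i$ we have $\ev_0=\ev_i$. So $\sigma_i(Z^{\bj-1_i})$ contributes the
integral over $Z^{\bj-1_i}$ with the form $\theta\wedge t_{j_i}$ at the point
$i$. Summing over $i$, and regarding $i$ as the distinguished point, we obtain
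$\sum_k\langle Z_k,\theta\wedge t_{k+1}\rangle$.

Two of the exceptional spaces are one-dimensional. They have $r=0$ and $\theta$
has even degree, so they contribute nothing. The third is the closed manifold
$V$. Its bundles $\LL_i$ are trivial, so only $\bj=0$ contributes. Altogether
\begin{equation}\label{fibre}
  \langle Y_0,\theta\rangle=\frac1{2\hbar}\int_V\theta\wedge t_0\wedge t_0
  +\sum_k\langle Z_k,\theta\wedge t_{k+1}\rangle+P_\theta .
\end{equation}

By \eqref{derivative}, $\del\IH/\del t^{2,0}=\langle Z_0,\theta_2\rangle$. For a
special collection this equals $\langle Y_0,\theta_2\rangle$, which proves the
last assertion. For a generic collection it differs from
$\langle Y_0,\theta_2\rangle$ by an element of the image of $[\IH,\cdot]$, by
Lemmas \ref{stokes} and \ref{comparison}.

Finally put
$X=\sum t^{\alpha,k+1}c^\beta_{2\alpha}\,\del/\del t^{\beta,k}$. By the
definition of the structure constants, $\theta_2\wedge t_{k+1}=Xt_k+d\eta_k$ for
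an odd form $\eta_k$ which is linear in the variables $t^{\alpha,k+1}$. By
\eqref{derivative}, the sum in \eqref{fibre} is then
$X\IH+\sum_k\langle Z_k,d\eta_k\rangle$. Lemma \ref{stokes}, applied to the
constant homotopies $[0,1]\times Z_k$ and the forms $\vartheta=d(\tau\eta_k)$,
shows that the last sum also lies in the image of $[\IH,\cdot]$.
\end{proof}

Write $\IH^0=\IH|_{t=0}$ and
$\IH^1_{\alpha,k}=\del\IH/\del t^{\alpha,k}|_{t=0}$. Setting $t=0$ gives
$\IH^1_{2,0}=z_0\,\del\IH^0/\del z_0$ in the homology of $[\IH^0,\cdot]$.

\subsection{Dilaton equation}

\begin{theorem}\label{dilaton}
For every choice of forms and every generic coherent collection of sections
there is $\IK\in\hbar^{-1}\WW$ with
\[ \frac{\del\IH}{\del t^{0,1}}=\ID\IH+[\IH,\IK]. \]
Hence $\del\IH/\del t^{0,1}=\ID\IH$ on SFT homology. For a special collection
this holds at the chain level.
\end{theorem}

\begin{proof}
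We have $\del\IH/\del t^{0,1}=\langle Z_1,1\rangle$. By Lemmas \ref{stokes} and
\ref{comparison} it suffices to show that $\langle Y_1,1\rangle=\ID\IH$.

The degree of $\pi:Y_1^{\bj}\to Z^{\bj}$ is the signed number of zeros of $v$ on
a generic fibre. This is the Euler number of $\LL_0$ on the fibre relative to the
frame $d\zeta$ on its boundary. In a coordinate $x$ centred at a puncture,
$d\zeta$ is a constant multiple of $dx/x$. By (b), the Euler number is therefore
the degree of the dualizing sheaf twisted by all marked points and punctures,
which is $2g-2+n+r$. Hence
\[ \int_{Y_1^{\bj}}\Omega_{\bj}=(2g-2+n+r)\int_{Z^{\bj}}\Omega_{\bj}, \]
and $2g-2+n+r$ is the eigenvalue of $\ID$ on the corresponding terms of $\IH$.
The exceptional spaces contribute nothing, since two of them are one-dimensional
and $\LL_0$ is trivial on the closed manifold $V$.
\end{proof}

At $t=0$ we obtain $\IH^1_{0,1}=\ID\IH^0$ in the homology of $[\IH^0,\cdot]$.

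\medskip\noindent
\textbf{Remark.} In \cite{FR} the operator is printed as $-\ID$. The sign above
is the one that belongs to cotangent lines. Indeed
$\int_{\CM_{0,4}}\psi_1=1$, so the constant spheres contribute
$\frac1{6\hbar}(1+t^{0,1}+\dots)\int_Vt_0^3$ to $\IH$, and $\ID$ acts on
$\hbar^{-1}\int_Vt_0^3$ by $-2+3=1$.

\subsection{String equation}

\begin{theorem}\label{string}
For every choice of forms and every generic coherent collection of sections
there is $\IK\in\hbar^{-1}\WW$ with
\[ \frac{\del\IH}{\del t^{0,0}}=\frac1{2\hbar}\int_Vt_0\wedge t_0
   +\sum_{\alpha,k}t^{\alpha,k+1}\frac{\del\IH}{\del t^{\alpha,k}}+[\IH,\IK]. \]
Hence the equation without its last term holds on SFT homology. For a special
collection it holds at the chain level.
\end{theorem}

\begin{proof}
The left hand side is $\langle Z_0,1\rangle$. By Lemmas \ref{stokes} and
\ref{comparison} it equals $\langle Y_0,1\rangle+[\IH,\IK]$, and for a special
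collection it equals $\langle Y_0,1\rangle$. Now use \eqref{fibre} with
$\theta=1$, and \eqref{derivative} with
$X=\sum t^{\alpha,k+1}\,\del/\del t^{\alpha,k}$, for which $Xt_k=t_{k+1}$.
\end{proof}

At $t=0$ this says that $\IH^1_{0,0}$ vanishes in the homology of
$[\IH^0,\cdot]$.

\end{document}
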